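\documentclass{amsart}
\usepackage{amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ptr}{/\!/}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Diffusion models on Riemannian manifolds]{Martingale formulas and total variation estimates linear in the dimension for diffusion models on Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

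\begin{abstract}
Diffusion models on a compact $n$-dimensional Riemannian manifold generate samples by a geodesic random walk with an estimated drift. We prove that the discretization error of $N$ steps is $O(n/N)$ in total variation, up to logarithms and an explicit scale-invariant curvature factor. The data distribution is arbitrary, the score is only assumed accurate in $L^2$, and the injectivity radius plays no role. This extends the Euclidean rate of Li and Yan to manifolds and settles a problem left open by Xu, Zhang, Nakahira, Qu and Chi. Under a lower Ricci bound alone, we also construct a sampler whose number of score evaluations is linear in $n$ and polylogarithmic in the accuracy.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact connected Riemannian manifold without boundary, of dimension $n$ and diameter $D$, with curvature tensor $R$ and normalized volume $\m$. We write $P_t$ for the semigroup generated by $\frac12\Delta$ and $p_t(x,y)$ for its kernel with respect to $\m$. Given a probability measure $\mu$ on $M$, let $X$ be a Brownian motion with initial law $\mu$. For $t>0$ the law $\mu_t$ of $X_t$ has a smooth positive density $u_t$, and
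\[
s_t=\nabla\log u_t
\]
is called the score. Fix $\delta>0$ and $T\ge2\delta$. The reversed process $Z_r=X_{T-r}$ has generator $\frac12\Delta+s_{T-r}$. It carries $\mu_T$, which is close to $\m$ for large $T$, to the slightly smoothed data distribution $\mu_\delta$.

A diffusion model imitates $Z$ with a measurable estimate $\hat s_t$ of the score. The standard sampler, due to De Bortoli et al.~\cite{DB}, is the geodesic random walk
\begin{equation}\label{walk}
Y_N\sim\m,\qquad Y_{k-1}=\exp_{Y_k}\big(h_k\hat s_{t_k}(Y_k)+\sqrt{h_k}\,\xi_k\big),\quad k=N,\dots,1.
\end{equation}
Here $\delta=t_0<\dots<t_N=T$, $h_k=t_k-t_{k-1}$, and $\xi_k$ is a fresh standard Gaussian vector in $T_{Y_k}M$. The problem is to bound the distance from $\Law(Y_0)$ to $\mu_\delta$ in the metric $\TV(\nu,\nu')=\sup_A|\nu(A)-\nu'(A)|$. The error of $\hat s$ is measured by
\[
\mathcal E_N^2=\sum_{k=1}^Nh_k\,\E|\hat s_{t_k}-s_{t_k}|^2(X_{t_k})
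\qquad\text{or}\qquad
\mathcal E^2=\int_\delta^T\E|\hat s_t-s_t|^2(X_t)\,dt .
\]

We shall work with the parallel transport $\ptr_r$ along a path, its anti-development $\beta_r$, and the damped transport $Q_r$, defined by $d(\ptr_r^{-1}Q_r)=-\frac12\ptr_r^{-1}\Ric^\sharp Q_r\,dr$ and $Q_0=\id$. Let $\E^x$ refer to Brownian motion started at $x$. For $v\in T_xM$ and $k\in C^1([0,t])$ with $k(0)=0$ and $k(t)=1$, Bismut's formula \cite{Bismut,EL,Thalmaier} reads
\begin{equation}\label{bismut}
\langle\nabla P_tf(x),v\rangle=\E^x\Big[f(X_t)\int_0^t\dot k(r)\langle Q_rv,\ptr_r\,d\beta_r\rangle\Big].
\end{equation}
Moreover $\vec P_t\psi(x)=\E^x[Q_t^*\psi(X_t)]$ is the Hodge heat semigroup on vector fields. It is self-adjoint and satisfies $\vec P_t\nabla=\nabla P_t$, see \cite{Hsu}.

Let us review what is known about the sampling problem, writing $\widetilde O$ for bounds up to logarithmic factors. In $\mathbb R^n$, Benton et al.~\cite{Benton} proved that $\widetilde O(n/\eps^2)$ steps give accuracy $\eps$ for essentially arbitrary data; see also \cite{CDS}. Li and Yan \cite{LY} improved this to $\widetilde O(n/\eps)$ by explicit computations with Gaussian densities. Chen, Chewi, Daskalakis and Rakhlin \cite{CCDR} reached $n\,\mathrm{polylog}(1/\eps)$ score evaluations by rejection sampling.

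On manifolds, the Wasserstein estimate of \cite{DB} requires smooth positive data, uniformly accurate scores and exponentially small steps. The first polynomial bound is that of Xu, Zhang, Nakahira, Qu and Chi \cite{Xu}. For a truncated form of \eqref{walk} with constant step $h$, they bound the discretization error by
\begin{equation}\label{xu}
\sqrt{hT}\,\mathrm{poly}(n,K,\delta^{-1}).
\end{equation}
Here $K$ bounds the diameter, the inverse injectivity radius, $R$, $\nabla R$ and $\nabla^2R$, and a growth condition is imposed on $\hat s$. They leave it open whether the dependence on $\delta$ can be made polylogarithmic and whether the analyses of \cite{Benton,LY} extend to manifolds. Recently Vu and Rebentrost \cite{VR} obtained an analogue of \cite{Benton} on complex projective space, using a martingale property of the score that comes from the unitary symmetry.

This leaves two questions.
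\begin{enumerate}[(i)]
\item \emph{Does the walk \eqref{walk} attain the rate $n/N$ on a curved manifold, with polylogarithmic dependence on $\delta$?}
\item \emph{Is sampling with polylogarithmic dependence on the accuracy possible on manifolds, and how much control of the curvature does it require?}
\end{enumerate}

To state our answers, we associate with a constant $\kappa\ge0$ the quantities
\begin{equation}\label{notation}
w(t)=\frac2t+\kappa,\qquad \Lambda=\int_\delta^Tw(t)\,dt=2\log\frac T\delta+\kappa(T-\delta)\ge1 ,
\end{equation}
and we put $H=\max\{n,\log\sup p_{\delta/4}\}$. By Lemma \ref{lem-H}, $H$ is of order $n\log(\e D/\sqrt\delta)$ when $\Ric\ge0$ and $\delta\le D^2$. Throughout, the time grid is defined by
\begin{equation}\label{grid}
\int_{t_{k-1}}^{t_k}w(t)\,dt=\theta:=\Lambda/N,
\end{equation}
and $C$ denotes absolute constants. For the first question we assume
\begin{equation}\label{curv}
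|\Ric|\le\kappa,\quad \sqrt n\,|R|\le\kappa,\quad |\nabla\Ric|\le\kappa^{3/2},\quad \sqrt n\,|\nabla R|\le\kappa^{3/2},
\end{equation}
where the norms are suprema over unit arguments. On a Riemannian product, \eqref{curv} is only needed for each factor, with the dimension of that factor. Theorem \ref{thm-walk} gives
\[
\TV(\Law(Y_0),\mu_\delta)\le\TV(\mu_T,\m)+C\mathcal E_N+C\,\frac{H\Lambda^2\log N}{N}.
\]
Compared with \eqref{xu}, the order of convergence is doubled and $\delta$ enters only through logarithms. Nothing is assumed about the injectivity radius, $\nabla^2R$ or the growth of $\hat s$. In particular, $\widetilde O(n/\eps)$ steps suffice on spheres, complex projective spaces, rotation groups, all powers of these spaces, and flat tori.

For the second question, $\Ric\ge-\kappa$ is enough. Theorem \ref{thm-high} provides a sampler with error $\TV(\mu_T,\m)+\frac12\mathcal E+\eps$ that uses on average
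\[
C\Lambda\Big(H+\log\frac{2H\Lambda}\eps\Big)\log\frac{2H\Lambda}\eps
\]
score evaluations. This sampler needs access to the heat kernel of $M$, whereas \eqref{walk} uses only the exponential map.

The proof of the first result rests on a second order comparison between diffusions. The error in the drift enters the final law quadratically, except for its conditional expectation given the current position. If the score is moved by the damped transport, the leading part of this conditional expectation can be computed exactly, and it is of lower order.

Section \ref{sec-score} contains the estimates for the score, and Section \ref{sec-mart} the comparison theorem and the conditional expectations. The geodesic random walk is treated in Section \ref{sec-walk} and the high-accuracy sampler in Section \ref{sec-high}.

\section{Estimates for the score}\label{sec-score}

In this section $\Ric\ge-\kappa$, so that $|Q_r|\le\e^{\kappa r/2}$. We begin with a standard consequence of \eqref{bismut}.

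\begin{lemma}\label{lem-subg}
For $x\in M$, $v\in T_xM$ and $t>0$,
\[
\E^x\exp\big\langle v,\nabla\log p_t(\cdot,X_t)(x)\big\rangle\le\exp\Big(\tfrac12\big(t^{-1}+\kappa\big)|v|^2\Big).
\]
\end{lemma}

\begin{proof}
By \eqref{bismut}, the exponent on the left is the conditional expectation of the stochastic integral in \eqref{bismut} given $X_t$. Take $\dot k(r)$ proportional to $\e^{-\kappa r}$. The quadratic variation of the integral is then at most $|v|^2/\int_0^t\e^{-\kappa r}dr\le(t^{-1}+\kappa)|v|^2$. Jensen's inequality and the exponential martingale give the claim.
\end{proof}

The next lemma is a form of Hamilton's gradient estimate \cite{Hamilton}, derived by the entropy argument of \cite{ATW}. We write $I(t)=\E|s_t|^2(X_t)$.

\begin{lemma}\label{lem-grad}
Let $t\ge\delta/2$ and $\zeta_t=\max\{-\log u_t(X_t),0\}$. Then
\[
|s_t|^2(X_t)\le2w(t)(H+\zeta_t),\qquad \PP(\zeta_t>z)\le\e^{-z}\quad(z\ge0),\qquad \E\,\e^{\zeta_t}\le2 .
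\]
In particular $I(t)\le4Hw(t)$ and $\E|s_t|^4(X_t)\le20H^2w(t)^2$.
\end{lemma}

\begin{proof}
Fix $x$. Let $\nu$ be the probability measure with density $u_{t/2}/u_t(x)$ with respect to $p_{t/2}(x,\cdot)\,\m$. Since $u_{t/2}\le\e^H$, its relative entropy with respect to that measure is at most $H-\log u_t(x)$. The entropy inequality and Lemma \ref{lem-subg} give
\[
\langle s_t(x),v\rangle=\int\langle v,\nabla\log p_{t/2}(\cdot,y)(x)\rangle\,\nu(dy)\le H-\log u_t(x)+\tfrac12w(t)|v|^2 .
\]
Choose $v=s_t(x)/w(t)$ to get the first assertion. The other two follow from $\mu_t(u_t<\e^{-z})\le\e^{-z}$ and $\int\max\{u_t,1\}\,d\m\le2$.
\end{proof}

We also need one combination of third derivatives of $\log u_t$. Related Euclidean estimates appear in \cite{JZ}.

\begin{lemma}\label{lem-third}
Let $W_t=\Delta\log u_t+\frac12|s_t|^2$. Then $I'\le\kappa I$ and
\[
\int_\delta^Tw(t)^{-2}\,\mu_t\big(|\nabla W_t|^2\big)\,dt\le CH^2\Lambda .
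\]
\end{lemma}

\begin{proof}
Put $S=|s|^2$, $U=\Delta u/u$ and $\Gamma=|\nabla s|_{\rm HS}^2+\Ric(s,s)$. Then $W=U-\frac12S$ and $\Gamma\ge(U-S)^2/n-\kappa S$. The operator $\mathcal D=\partial_t-\frac12\Delta-\nabla_s$ satisfies
\[
\frac d{dt}\mu_t(\phi)=\mu_t(\mathcal D\phi),\qquad \mathcal D\phi^2=2\phi\,\mathcal D\phi-|\nabla\phi|^2 .
\]
We have $\mathcal DU=0$ because $\Delta u$ solves the heat equation, and $\mathcal DS=-\Gamma$ by Bochner's formula. Hence $I'=-\mu_t(\Gamma)\le\kappa I$, and
\begin{equation}\label{US}
\frac d{dt}\mu_t(U^2)=-\mu_t(|\nabla U|^2),\qquad \frac d{dt}\mu_t(S^2)\le2\kappa\,\mu_t(S^2)-\mu_t(|\nabla S|^2).
\end{equation}

Let $t\ge\delta$ and $t'=t-1/w(t)\ge t/2$. On $[t',t]$ we have $w\le2w(t)$, so Lemma \ref{lem-grad} yields
\[
\int_{t'}^t\mu_r\big((U-S)^2\big)\,dr\le n\Big(I(t')+\kappa\int_{t'}^tI(r)\,dr\Big)\le16\,nHw(t).
\]
Since $\mu_r(U^2)$ is nonincreasing, it follows that $\Phi(t):=\mu_t(U^2+S^2)\le CH^2w(t)^2$. Now add the two relations in \eqref{US}, multiply by $w^{-2}$ and integrate. Using $(w^{-2})'\le w^{-1}$, we find
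\[
\int_\delta^Tw^{-2}\mu_t\big(|\nabla U|^2+|\nabla S|^2\big)\,dt\le w(\delta)^{-2}\Phi(\delta)+3\int_\delta^Tw^{-1}\Phi\,dt\le CH^2\Lambda .\qedhere
\]
\end{proof}

The remaining quantities in our bounds are controlled as follows.

\begin{lemma}\label{lem-H}
Let $0<\eps<1$.
\begin{enumerate}[\rm(a)]
\item If $\delta\le D^2$ and $\kappa\delta\le1$, then $H\le9+n\log(\e D/\sqrt\delta)+D\sqrt{n\kappa}$.
\item $\TV(\mu_T,\m)\le\eps$ for $T\ge D^2+\lambda_1^{-1}(1+\kappa D^2+2\log(1/\eps))$, where $\lambda_1$ is the spectral gap of $-\Delta$.
\item If $\Ric\ge\varrho\ge0$, the same holds for $T\ge\varrho^{-1}\log(1+\varrho D^2/\eps^2)$, read as $D^2/\eps^2$ when $\varrho=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $\Ric\ge\varrho$ with $\varrho\in\mathbb R$, and put $c(t)=\varrho/(\e^{\varrho t}-1)$. For $\varrho=-\kappa$ we have $c(t)\le t^{-1}+\kappa$. Wang's Harnack inequality \cite{Wang} states that
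\[
(P_tf(x))^2\le P_tf^2(z)\,\e^{c(t)\operatorname{dist}(x,z)^2}.
\]
Take $f=p_t(x,\cdot)$ and integrate over $z$ in the ball $B(x,r)$. This gives
\[
p_{2t}(x,x)\le\e^{c(t)r^2}/\m(B(x,r)).
\]
For (a), take $t=\delta/8$ and $r=\sqrt\delta$, and use the Bishop--Gromov bound $1/\m(B(x,r))\le(D/r)^n\e^{D\sqrt{n\kappa}}$. With $r=D$ we get $\|u_t\|_2^2\le\e^{c(t)D^2}$. Since $\TV(\mu_T,\m)\le\frac12\|u_T-1\|_2$, this proves (c) with $t=T$. It proves (b) with $t=D^2$, followed by the spectral gap inequality on $[D^2,T]$.
\end{proof}

\section{Martingale formulas for the reversed process}\label{sec-mart}

By symmetry of $p_t$, the law of $(X_{t-\tau})_{0\le\tau\le h}$ is that of Brownian motion with initial law $\m$, weighted by the value of $u_{t-h}$ at its endpoint. In the filtration of $Z$, its anti-development therefore satisfies $d\beta=dB+\ptr^{-1}s\,dr$ with a Brownian motion $B$.

Let $\bar T=T-\delta$. For a progressively measurable process $\alpha_r\in T_{Z_r}M$ we set
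\[
\|\alpha\|^2=\E\int_0^{\bar T}|\alpha_r|^2\,dr,\qquad \bar\alpha_r=\E[\alpha_r\mid Z_r].
\]
If $\alpha$ is added to the drift of $Z$, Pinsker's inequality bounds the change of the final law by $\frac12\|\alpha\|$. The next theorem does better when $\bar\alpha$ is small. It is related to Gy\"ongy's principle \cite{Gyongy} that marginals depend only on the conditional drift, but here the conditioning is under the unperturbed law.

\begin{theorem}\label{thm-comp}
Let $\|\alpha\|<\infty$ and $\mathcal M=\int_0^{\bar T}\langle\alpha_r,\ptr_r\,dB_r\rangle$. Let $G$ be an event and $\nu$ a probability measure on $M$ such that
\begin{equation}\label{dom}
\nu(f)\ge\E\Big[1_G\,\e^{\mathcal M-\frac12\langle\mathcal M\rangle}f(Z_{\bar T})\Big]\qquad\text{for all }f\ge0 .
\end{equation}
Then
\[
\TV(\nu,\mu_\delta)\le\tfrac12\|\bar\alpha\|+\|\alpha\|^2+\tfrac32\,\PP(G^c).
\]
\end{theorem}

\begin{proof}
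Let $f$ be smooth with $0\le f\le1$, and put $g_r=P_{\bar T-r}(fu_\delta)/u_{T-r}$. Then $g_r(Z_r)$ is a martingale, and
\[
f(Z_{\bar T})=g_0(Z_0)+\int_0^{\bar T}\langle\nabla g_r(Z_r),\ptr_r\,dB_r\rangle .
\]
Thus $\|\nabla g(Z)\|^2\le\operatorname{Var}f(Z_{\bar T})\le\frac14$. As $\nabla g_r(Z_r)$ depends only on $Z_r$,
\[
\E[\mathcal Mf(Z_{\bar T})]=\E\int_0^{\bar T}\langle\bar\alpha_r,\nabla g_r(Z_r)\rangle\,dr\ge-\tfrac12\|\bar\alpha\| .
\]
Insert $\e^x\ge1+x$ in \eqref{dom} to obtain
\[
\nu(f)\ge\mu_\delta(f)-\PP(G^c)-\tfrac12\|\bar\alpha\|-\E[1_{G^c}|\mathcal M|]-\tfrac12\|\alpha\|^2 .
\]
Finally $\E[1_{G^c}|\mathcal M|]\le\frac12\PP(G^c)+\frac12\|\alpha\|^2$. Taking the supremum over $f$ proves the claim.
\end{proof}

We now introduce the main part of the drift error of \eqref{walk}. If $\theta\le1$, then \eqref{grid} implies $t_k/t_{k-1}\le\e^{\theta/2}$, and hence
\begin{equation}\label{steps}
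h_kw(t_k)\le\theta,\qquad h_kw(t_{k-1})\le2\theta,\qquad h_k\le h_{k+1}\le(1+2\theta)h_k .
\end{equation}
When working in the $k$-th step we write $t=t_k$ and $h=h_k$, and we use the local time $\tau\in[0,h]$, so that $Z_\tau$ stands for $X_{t-\tau}$. The processes $\ptr$, $Q$ and $\beta$ are restarted at $y=Z_0$. This does not affect the differential $\ptr\,dB$. With $a=s_t(y)$, define on each step
\begin{equation}\label{alpha0}
\alpha^0_\tau=Q_\tau a-s_{t-\tau}(Z_\tau)+\tfrac16\Ric^\sharp(\ptr_\tau\beta_\tau).
\end{equation}

\begin{theorem}\label{thm-alpha}
Suppose $|\Ric|\le\kappa$ and $\theta\le1$. Then
\[
\|\alpha^0\|^2\le CH\theta\Lambda,\qquad \|\bar\alpha^0\|^2\le CH^2\theta^2\Lambda .
\]
\end{theorem}

\begin{proof}
Let $\phi$ be a smooth vector field and $\psi=u_{t-\tau}\phi$. The description of the law of $Z$ gives
\begin{equation}\label{dual}
\E\langle Q_\tau a,\phi(Z_\tau)\rangle=\int\langle\nabla\log u_t,\vec P_\tau\psi\rangle\,d\m=\int\langle\nabla P_\tau\log u_t,\phi\rangle\,d\mu_{t-\tau}.
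\end{equation}
Next let $\psi_r$ solve $\partial_r\psi_r=\frac12\tr\nabla^2\psi_r$ with $\psi_0=\psi$. Along Brownian motion, $\ptr_r^{-1}\psi_{\tau-r}(X_r)$ is a martingale, and its scalar covariation with $\beta$ is $\dv\psi_{\tau-r}(X_r)\,dr$. Therefore
\[
\E\langle\ptr_\tau\beta_\tau,\phi(Z_\tau)\rangle=\int_0^\tau\!\!\int P_r(\dv\psi_{\tau-r})\,d\m\,dr=0 .
\]
Thus $\E[\ptr_\tau\beta_\tau\mid Z_\tau]=0$, and
\[
\bar\alpha^0_\tau=\nabla\big(P_\tau\log u_t-\log u_{t-\tau}\big)(Z_\tau)=\int_0^\tau\nabla P_rW_{t-\tau+r}(Z_\tau)\,dr .
\]
Since $|\nabla P_rW|^2\le\e^{\kappa r}P_r|\nabla W|^2$, we obtain from \eqref{steps} that
\[
\int_0^h\E|\bar\alpha^0_\tau|^2\,d\tau\le Ch^2\int_{t-h}^t\mu_r(|\nabla W_r|^2)\,dr\le C\theta^2\int_{t-h}^tw(r)^{-2}\mu_r(|\nabla W_r|^2)\,dr .
\]
Summing over the steps and applying Lemma \ref{lem-third} proves the second estimate.

For the first, take $\phi=s_{t-\tau}$ in \eqref{dual}. Then $\vec P_\tau\psi=\nabla u_t$, so $\E\langle Q_\tau a,s_{t-\tau}(Z_\tau)\rangle=I(t)$. Using $I'\le\kappa I$ and $\kappa h\le\theta$, we get
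\begin{align*}
\E|Q_\tau a-s_{t-\tau}(Z_\tau)|^2&\le\e^{\kappa\tau}I(t)-2I(t)+I(t-\tau)\\
&\le I(t_{k-1})-I(t_k)+2\theta\big(I(t_{k-1})+I(t_k)\big).
\end{align*}
By summation by parts, \eqref{steps} and $I\le4Hw$,
\[
\sum_kh_k\big(I(t_{k-1})-I(t_k)\big)\le h_1I(t_0)+2\theta\sum_kh_kI(t_k)\le CH\theta\Lambda .
\]
The terms with the factor $2\theta$ obey the same bound. Finally, $\E|\beta_\tau|^2\le2nh+2h\int_{t-h}^tI\le10Hh$. So the last term of \eqref{alpha0} contributes at most $CH\sum_k\kappa^2h_k^2\le CH\theta\Lambda$.
\end{proof}

\section{Estimates for the geodesic random walk}\label{sec-walk}

\subsection{Construction of the interpolating drift}

Fix $y\in M$. For $v\in T_yM$, let $\Pi_v$ be the parallel transport along $\sigma\mapsto\exp_y(\sigma v)$, $0\le\sigma\le1$. Write $(d\exp_y)_v=\Pi_vA_v$ and $\Theta(v)=\det A_v$. Let $\BB\subset T_yM$ be a closed ball about $0$ on which $A_v$ is invertible. We equip $\BB$ with the metric pulled back by $\exp_y$, and identify tangent vectors at $v$ with tangent vectors at $\exp_yv$. The map $\exp_y$ need not be injective on $\BB$. Define the vector fields
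\[
E_a(v)=\Pi_va\quad(a\in T_yM),\qquad \V(v)=\Pi_vv=\tfrac12\nabla|v|^2 .
\]

\begin{lemma}\label{lem-normal}
Assume \eqref{curv}, and put $K=\kappa/\sqrt n$ and $\rho=|v|$. If $\kappa\rho^2\le1$, then $A_v$ is invertible, and for every unit vector $\eta$ at $v$,
\begin{gather*}
|A_v^{\pm1}-\id|\le CK\rho^2,\qquad \big|\nabla\log\Theta+\tfrac13\Ric^\sharp\V\big|\le C\kappa^{3/2}\rho^2,\\
|\nabla_\eta E_a|\le CK\rho|a|,\qquad |\nabla^2_{\eta,\eta}E_a|\le CK|a|,\\
|\nabla_\eta\V-\eta|\le CK\rho^2,\qquad |\nabla^2_{\eta,\eta}\V|\le CK\rho .
\end{gather*}
\end{lemma}

\begin{proof}
All $O$-terms below are in operator norm, with absolute constants. Note that $K\rho^2\le1$ and $|\nabla R|\,\rho\le K$.

Let $\gamma(\sigma)=\exp_y(\sigma v)$, and let $\mathcal R(\sigma)$ be the matrix of $R(\cdot,\gamma')\gamma'$ in a parallel frame, so $|\mathcal R|\le K\rho^2$. Then $A_v=\mathcal J(1)$, where
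\begin{equation}\label{jacobi}
\mathcal J(\sigma)=\sigma\id-\int_0^\sigma(\sigma-\sigma_1)\,\mathcal R(\sigma_1)\mathcal J(\sigma_1)\,d\sigma_1 .
\end{equation}
Iterating \eqref{jacobi} gives $|\mathcal J-\sigma\id|\le(\sinh1-1)K\rho^2$ and $\mathcal J'=\id+O(K\rho^2)$. This proves the first estimate.

Let $v(\epsilon)$ be the geodesic of the pulled-back metric through $v$ with velocity $\eta$. Consider the variation $\gamma_\epsilon(\sigma)=\exp_y(\sigma v(\epsilon))$, with primes denoting $\nabla_\sigma$. The Jacobi field $J=\partial_\epsilon\gamma$ has $J(0)=0$ and $J(1)=\eta$. Hence $|J|\le C$, and $J'$ differs from the parallel translate of $\eta$ by $O(K\rho^2)$. In particular $\nabla_\eta\V=J'(1)=\eta+O(K\rho^2)$.

The field $\Xi=\nabla_\epsilon J$ vanishes at $\sigma=0$ and $\sigma=1$. Differentiating the Jacobi equation gives
\[
\Xi''+R(\Xi,\gamma')\gamma'=O\big(|\nabla R|\rho^2|J|^2+K\rho|J||J'|\big)=O(K\rho).
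\]
The Dirichlet Green operator of $[0,1]$ has norm $1/8$ on bounded functions, and $|\mathcal R|\le1$. So $|\Xi|+|\Xi'|\le CK\rho$, and $\nabla^2_{\eta,\eta}\V=\Xi'(1)+R(J,\gamma')J|_{\sigma=1}=O(K\rho)$.

Let $E$ be the parallel field along $\gamma_\epsilon$ with initial value $a$. Then $(\nabla_\epsilon E)'=R(\gamma',J)E=O(K\rho|a|)$, and
\[
(\nabla_\epsilon^2E)'=2R(\gamma',J)\nabla_\epsilon E+(\nabla_JR)(\gamma',J)E+R(J',J)E+R(\gamma',\Xi)E=O(K|a|).
\]
Both $\nabla_\epsilon E$ and $\nabla_\epsilon^2E$ vanish at $\sigma=0$, and the estimates for $E_a$ follow.

These bounds give $\partial_\epsilon\mathcal R=O(K\rho)$. By \eqref{jacobi} we then have $\partial_\epsilon\mathcal J=O(K\rho)$ and
\[
A_v^{-1}\partial_\epsilon A_v=-\int_0^1\sigma(1-\sigma)\,\partial_\epsilon\mathcal R\,d\sigma+O(K^2\rho^3).
\]
Take the trace. The remainder contributes $O(nK^2\rho^3)=O(\kappa^{3/2}\rho^2)$. Moreover
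\[
\tr\partial_\epsilon\mathcal R=(\nabla_J\Ric)(\gamma',\gamma')+2\Ric(\gamma',J')=2\Ric(\V,\eta)+O(\kappa^{3/2}\rho^2).
\]
Since $\int_0^1\sigma(1-\sigma)\,d\sigma=\frac16$, this is the estimate for $\nabla\log\Theta$.
\end{proof}

The next lemma compares one step of \eqref{walk} with a diffusion. The correction by $\Theta$ is familiar from the semiclassical bridge of Elworthy and Truman \cite{ET}.

\begin{lemma}\label{lem-dom}
For $\hat a\in T_yM$, define on $\BB$ the vector field
\begin{equation}\label{drift}
b=\tfrac12\Pi_v\big(A_v+(A_v^*)^{-1}\big)\hat a-\tfrac12\nabla\log\Theta .
\end{equation}
Let $\tilde V$ be the diffusion with generator $\frac12\Delta+b$, started at $0$ and killed on $\partial\BB$. Then the law of $\tilde V_h$, restricted to survival, is dominated by the Gaussian measure $\mathcal N(h\hat a,h\id)$.
\end{lemma}

\begin{proof}
Let $q_\tau$ be the density of $\mathcal N(\tau\hat a,\tau\id)$ with respect to the Riemannian volume $\Theta\,dv$. These Gaussian measures are transported by the coordinate velocity $(v+\tau\hat a)/(2\tau)$. That is,
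\[
\partial_\tau q=-\dv(qc),\qquad c=\Pi_vA_v\frac{v+\tau\hat a}{2\tau}.
\]
On the other hand,
\[
\tfrac12\nabla\log q=-\Pi_v(A_v^*)^{-1}\frac{v-\tau\hat a}{2\tau}-\tfrac12\nabla\log\Theta .
\]
The Gauss lemma gives $A_vv=A_v^*v=v$, so $c+\frac12\nabla\log q=b$. Hence $\partial_\tau q=\frac12\Delta q-\dv(qb)$.

Let $f\ge0$ be smooth with compact support inside $\BB$. Let $\Psi\ge0$ solve $(\partial_\tau+\frac12\Delta+\nabla_b)\Psi=0$ with $\Psi_h=f$ and zero boundary values. Its outward normal derivative is nonpositive. By Green's formula, $\int_\BB\Psi_\tau q_\tau$ is therefore nondecreasing in $\tau$. This gives $\Psi_0(0)\le\int_\BB fq_h$, which is the claim.
\end{proof}

\subsection{Estimate of the total variation distance}

\begin{theorem}\label{thm-walk}
Let $M$ be a Riemannian product of one or more factors $M^i$, each satisfying \eqref{curv} with its own dimension $n_i$ in place of $n$. Let $\mu$ and $\hat s$ be arbitrary, and let $N\ge3$. Then the walk \eqref{walk} on the grid \eqref{grid} satisfies
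\[
\TV(\Law(Y_0),\mu_\delta)\le\TV(\mu_T,\m)+C\mathcal E_N+C\,\frac{H\Lambda^2\log N}N .
\]
\end{theorem}

\begin{proof}
Starting the walk from $\mu_T$ instead of $\m$ changes its final law by at most $\TV(\mu_T,\m)$. Let $\nu$ be the final law with this start. Below we fix a large absolute constant $C_1$ and put $c_0=\min\{1/C_1,1/6\}$. We may assume that $\mathcal E_N\le1$ and $H\Lambda^2\log N\le c_0N$, since the claim is trivial otherwise. Then
\begin{equation}\label{small}
\theta H\log N\le c_0,\qquad n\le N .
\end{equation}

\emph{Step 1: the drift error.} Consider one step, in the notation of \eqref{alpha0}, and put $\hat a=\hat s_t(y)$. Superscripts $i$ denote components. Let $\BB^i\subset T_{y^i}M^i$ be the ball of radius $r_i$, where
\[
r_i^2=C_1n_ih\log N .
\]
By \eqref{small} we have $\kappa r_i^2\le1$, so Lemma \ref{lem-normal} applies on $\BB^i$ with $K_i=\kappa/\sqrt{n_i}$.

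Lift $Z$ through $\exp_y$ to a path $V$ in $\prod_i\BB^i$ starting at $0$. Let $\tau_*$ be the first time at which $V$ reaches the boundary or $\int_0^\tau|s|^2\,d\tau$ reaches $1$, and let $G_k=\{\tau_*>h\}$. Let $b$ be the field \eqref{drift}, which splits over the factors, and set
\[
\alpha^1_\tau=1_{\{\tau<\tau_*\}}\Big(b(V_\tau)-Q_\tau a-\tfrac16\Ric^\sharp(\ptr_\tau\beta_\tau)\Big),\qquad \alpha=\alpha^0+\alpha^1 .
\]
Before $\tau_*$ we have $\alpha=b-s$.

Given $y$, the process $b-s$ is bounded until $V$ reaches the boundary. By Girsanov's theorem, weighting with its exponential martingale turns $V$, up to that time, into the diffusion with generator $\frac12\Delta+b$. The killed transition kernel of this diffusion is the product of those of the factors. So Lemma \ref{lem-dom} gives, for $f\ge0$,
\[
\E\Big[1_{G_k}\,\e^{\int_0^h\langle\alpha,\ptr\,dB\rangle-\frac12\int_0^h|\alpha|^2d\tau}f(Z_h)\,\Big|\,Z_0=y\Big]\le\E f\big(\exp_y(h\hat a+\sqrt h\,\xi)\big).
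\]
By the Markov property, \eqref{dom} holds with $G=\bigcap_kG_k$.

\emph{Step 2: the exceptional event.} By Lemma \ref{lem-grad},
\[
\int_0^h|s|^2\,d\tau\le2\theta H+2\int_{t-h}^tw(r)\zeta_r\,dr .
\]
Jensen's inequality for the probability measure $\theta^{-1}w(r)\,dr$ gives $\E\exp(\theta^{-1}\int w\zeta)\le2$. Hence, by \eqref{small},
\[
\PP\Big(\int_0^h|s|^2\,d\tau\ge1\Big)\le2\e^{H-1/(2\theta)}\le2N^{-2}.
\]
Up to time $\tau_*\wedge h$ we have $\int|s|\,d\tau\le\sqrt h$ and $\dv\V^i\le Cn_i$. It\^o's formula then yields
\[
|V^i_\tau|^2\le2\mathcal N^i_\tau+Cn_ih+2r_i\sqrt h,
\]
where $\mathcal N^i$ is a continuous martingale with $\langle\mathcal N^i\rangle\le r_i^2h$. If $C_1$ is large enough, $V^i$ can reach $\partial\BB^i$ by that time only if $\mathcal N^i$ reaches $r_i^2/4$. This has probability at most $\exp(-r_i^2/(32h))\le N^{-3}$ when $C_1\ge96$. Summing over at most $n$ factors and over $N$ steps, we get
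\begin{equation}\label{bad}
\PP(G^c)\le3/N .
\end{equation}

\emph{Step 3: the remainder.} For a vector field $F$ on $\BB^i$, It\^o's formula reads
\[
d\big(\ptr^{-1}F(V^i)\big)=\ptr^{-1}\Big(\nabla_{\ptr\,dB^i}F+\nabla_{s^i}F\,d\tau+\tfrac12\tr\nabla^2F\,d\tau\Big).
\]
Apply it to $E_{a^i}$ and to $\V^i$, stopping at $\tau_*$. Write $\|\cdot\|_y$ for the $L^2$ norm conditional on $Z_0=y$. Lemma \ref{lem-normal} and $n_ih\le r_i^2$ give, at the time $\tau\wedge\tau_*$,
\begin{align*}
\|E_{a^i}(V^i)-\ptr a^i\|_y&\le CK_i|a^i|\big(r_i\sqrt{n_ih}+r_i\sqrt h+n_ih\big)\le CK_ir_i^2|a^i|,\\
\|\V^i(V^i)-\ptr\beta^i\|_y&\le CK_i\big(r_i^2\sqrt{n_ih}+r_i^2\sqrt h+n_ihr_i\big)\le CK_ir_i^3 .
\end{align*}
The same lemma shows that on $\BB^i$
\[
\big|b^i-E_{a^i}-\tfrac16\Ric^\sharp\V^i\big|\le C\big(|\hat a^i-a^i|+K_ir_i^2|a^i|+\kappa^{3/2}r_i^2\big).
\]
In addition, $|Q_\tau a-\ptr_\tau a|\le\kappa h|a|$ and $\kappa K_ir_i^3\le\kappa^{3/2}r_i^2$. Now $K_ir_i^2\le C\sqrt n\,\theta\log N$ and $\sum_ir_i^2\le Cnh\log N$. Altogether,
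\[
\|\alpha^1_\tau\|_y^2\le C|\hat a-a|^2+C(\theta\log N)^2\big(n|a|^2+\kappa n^2\big).
\]
Since $\sum_kh_kI(t_k)\le4H\Lambda$ and $\kappa\sum_kh_k\le\Lambda$, we conclude that
\begin{equation}\label{alpha1}
\|\alpha^1\|^2\le C\mathcal E_N^2+C\Lambda(H\theta\log N)^2 .
\end{equation}
In particular $\|\alpha^1\|\le C$, so $\|\alpha^1\|^2\le C\|\alpha^1\|$.

Theorem \ref{thm-comp} and $\|\bar\alpha^1\|\le\|\alpha^1\|$ now give
\[
\TV(\nu,\mu_\delta)\le\tfrac12\|\bar\alpha^0\|+2\|\alpha^0\|^2+C\|\alpha^1\|+\tfrac32\PP(G^c).
\]
Insert Theorem \ref{thm-alpha}, \eqref{bad} and \eqref{alpha1}, and recall that $\theta=\Lambda/N$.
\end{proof}

\begin{corollary}\label{cor-walk}
In the setting of Theorem \ref{thm-walk}, suppose that $\Ric\ge\varrho\ge0$ and $\kappa\le\omega\varrho$ for some $\omega\ge1$. Let $\delta\le D^2$, $\varrho\delta\le1$ and $0<\eps<1$. Then, for a suitable $T$,
\[
N=\widetilde O(\omega^2n/\eps)
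\]
steps give $\TV(\Law(Y_0),\mu_\delta)\le2\eps+C\mathcal E_N$. Here $\widetilde O$ hides a power of $\log(\e\,\omega nD^2/(\delta\eps))$. One may take $\omega$ to be an absolute constant for flat tori, for $S^m$, $\mathbb{CP}^m$ and $SO(m)$, and for all powers of these spaces.
\end{corollary}

\begin{proof}
Take $T=2\delta+\varrho^{-1}\log(1+\varrho D^2/\eps^2)$ and put $L=\log(\e nD^2/(\delta\eps))$. Lemma \ref{lem-H}, with part (a) applied to the lower bound $\Ric\ge0$, gives $\TV(\mu_T,\m)\le\eps$ and $H\le CnL$. Also $\Lambda\le C\omega L$, so the first claim follows from Theorem \ref{thm-walk}.

Flat manifolds have $\kappa=\varrho=0$. The other spaces, apart from the flat ones $S^1$ and $SO(2)$, satisfy $\nabla R=0$ and $|R|\le C$ in their usual normalizations. They are Einstein, with constants $m-1$, $2m+2$ and $(m-2)/2$ respectively. In each case this constant is at least $\sqrt n/C$. Passing to a power changes neither $\kappa$ nor $\varrho$.
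\end{proof}

\section{High-accuracy sampling under a lower Ricci bound}\label{sec-high}

In this section we assume only $\Ric\ge-\kappa$. The sampler may draw from $p_t(x,\cdot)\,\m$ and evaluate $\nabla\log p_t(\cdot,y)$. These two operations do not depend on the data, and they are the ones on which denoising score matching is based.

We randomize the Duhamel series, as in the unbiased simulation methods of \cite{BK,HTT,AK}. In Euclidean space, such series have been turned into rejection samplers in \cite{BJL}, and a rejection sampler for bounded measurable drifts is given in \cite[Appendix F]{SA}. On a manifold, Lemma \ref{lem-subg} replaces the Gaussian structure.

Let $b_\tau$, $0\le\tau\le h$, be a measurable time-dependent vector field with $|b|\le L$. Let $\nu^b$ be the law at time $h$ of the diffusion with generator $\frac12\Delta+b_\tau$ started at $y$, defined by Girsanov's theorem. Put
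\[
c_m=\frac{(\pi h)^{m/2}}{\Gamma(1+m/2)},
\]
where $\Gamma$ now denotes the Gamma function. Repeat the following trial until a point is accepted.
\begin{enumerate}[(1)]
\item Draw $m\ge1$ with probability $2^{-m}$. Draw $0<\tau_1<\dots<\tau_m<\tau_{m+1}=h$ from the Dirichlet density $c_m^{-1}\prod_{j=1}^md_j^{-1/2}$, where $d_j=\tau_{j+1}-\tau_j$.
\item Draw the positions $x_1,\dots,x_{m+1}$ at these times of a Brownian motion started at $y$.
\item Compute
\[
\Omega=2^mc_m\prod_{j=1}^m\chi_j,\qquad \chi_j=\sqrt{d_j}\,\big\langle b_{\tau_j}(x_j),\nabla\log p_{d_j}(\cdot,x_{j+1})(x_j)\big\rangle .
\]
Let $\bar\Omega$ be the point of $[-1,1]$ nearest to $\Omega$. Accept $x_{m+1}$ with probability $(1+\bar\Omega)/2$.
\end{enumerate}

\begin{lemma}\label{lem-rej}
Let $\ell\ge1$ be an integer, and suppose that $\kappa h\le1$ and $\ell hL^2\le1/600$. Then the law of the accepted point is within $4^{-\ell}$ of $\nu^b$ in total variation. The expected number of evaluations of $b$ is at most $6$.
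\end{lemma}

\begin{proof}
Let $\nu^b_\tau$ be the law of the diffusion at time $\tau$. For bounded $f$, It\^o's formula applied to $P_{h-\tau}f$ gives
\[
\nu^b(f)=P_hf(y)+\int_0^h\nu^b_\tau\big(\langle b_\tau,\nabla P_{h-\tau}f\rangle\big)\,d\tau .
\]
By Lemma \ref{lem-subg}, $|\nabla P_rf|\le\sqrt{2/r}\,\|f\|_\infty$ for $r\le h$. We may therefore iterate the formula, and the $m$-th remainder is at most $(\sqrt2L)^mc_m\|f\|_\infty$, which tends to $0$. Write each gradient as $\nabla P_rg(x)=\E^x[g(X_r)\nabla\log p_r(\cdot,X_r)(x)]$. The resulting series is exactly
\begin{equation}\label{series}
\nu^b(f)=\E\big[(1+\Omega)f(x_{m+1})\big].
\end{equation}

Conditionally on $m$, the times and $x_1,\dots,x_j$, Lemma \ref{lem-subg} shows that $\chi_j$ is sub-Gaussian with variance parameter $2L^2$. Its conditional moment of order $2\ell$ is thus at most $2\,\ell!\,(4L^2)^\ell\le(8\ell L^2)^\ell$. Conditioning successively, we obtain
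\[
\E[\Omega^{2\ell}\mid m]^{1/(2\ell)}\le\frac{(32\pi\ell hL^2)^{m/2}}{\Gamma(1+m/2)}\le\frac12 .
\]
Hence $\E|\Omega-\bar\Omega|\le\E\,\Omega^{2\ell}\le4^{-\ell}$.

By \eqref{series}, the positive measure $f\mapsto\E[(1+\bar\Omega)f(x_{m+1})]$ differs from $\nu^b$ by at most $4^{-\ell}$ in variation norm. Its normalization, which is the law of the accepted point, is therefore within $4^{-\ell}$ of $\nu^b$ in the distance $\TV$. Each trial succeeds with probability at least $3/8$ and uses two evaluations on average. Wald's identity completes the proof.
\end{proof}

\begin{theorem}\label{thm-high}
Let $\Ric\ge-\kappa$ and $0<\eps<1$. There is a sampler, depending only on $M$, $\kappa$, $\delta$, $T$ and $\eps$, whose output $Y$ satisfies, for all $\mu$ and $\hat s$,
\[
\TV(\Law(Y),\mu_\delta)\le\TV(\mu_T,\m)+\tfrac12\mathcal E+\eps .
\]
Its expected number of evaluations of $\hat s$ is at most
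\[
C\Lambda\Big(H+\log\frac{2H\Lambda}\eps\Big)\log\frac{2H\Lambda}\eps .
\]
\end{theorem}

\begin{proof}
Put $z=\log(2\Lambda/\eps^2)$ and $L_t^2=2w(t)(H+z)$. Let $b_t$ be the nearest point projection of $\hat s_t$ onto the ball of radius $L_t$. Then $|b_t-s_t|\le|\hat s_t-s_t|+(|s_t|-L_t)_+$. By Lemma \ref{lem-grad},
\[
\E\big(|s_t|(X_t)-L_t\big)_+^2\le2w(t)\,\E(\zeta_t-z)_+\le2w(t)\e^{-z}.
\]
Consider the diffusion with drift $b_{T-r}$ started from $\mu_T$. By Girsanov's theorem and Pinsker's inequality, its law at time $\bar T$ differs from $\mu_\delta$ in total variation by at most
\[
\tfrac12\Big(\int_\delta^T\E|b_t-s_t|^2(X_t)\,dt\Big)^{1/2}\le\tfrac12\mathcal E+\tfrac12\sqrt{2\Lambda\e^{-z}}=\tfrac12\mathcal E+\tfrac\eps2 .
\]

We start from $\m$ and simulate this diffusion on the grid \eqref{grid} by Lemma \ref{lem-rej}, with
\[
\ell=\big\lceil\log\big(5000\,\Lambda(H+z)/\eps\big)\big\rceil,\qquad N=\lceil2400\,\ell\Lambda(H+z)\rceil .
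\]
By \eqref{steps}, $\kappa h_k\le1$ and $\ell h_kL_{t_{k-1}}^2\le4\ell\theta(H+z)\le1/600$, so the lemma applies. Since $\ell4^{-\ell}\le\e^{-\ell}$, the simulation errors add up to at most $N4^{-\ell}\le\eps/2$. The expected number of evaluations is at most $6N$, which has the stated order.
\end{proof}

\begin{corollary}
Let $\Ric\ge0$, $\delta\le D^2$ and $0<\eps<1$. With $T=2\delta+D^2/\eps^2$, the error $\frac12\mathcal E+2\eps$ is attained with at most
\[
Cn\log^3\big(\e nD^2/(\delta\eps)\big)
\]
score evaluations on average.
\end{corollary}

\begin{proof}
Combine Theorem \ref{thm-high} for $\kappa=0$ with Lemma \ref{lem-H}.
\end{proof}

\begin{remark}
Theorem \ref{thm-high} counts evaluations of the score, not the cost of the heat kernel operations. In both theorems the bound is linear in $n$ for a given value of $\kappa T$. Outside the situations of the two corollaries, $\kappa T$ may itself grow with $n$; it can be bounded by means of Lemma \ref{lem-H}(b). We do not prove matching lower bounds, and we do not know whether the assumptions on $\nabla R$ and $\nabla\Ric$ in Theorem \ref{thm-walk} can be removed.
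\end{remark}

\end{document}
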